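\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Realcompactness and Banach-Stone theorems with sharp distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Araujo described the linear isometries between spaces of bounded continuous vector-valued functions on realcompact spaces $X$ and $Y$. We obtain his theorem as the case $\kappa=1$ of a result on isomorphisms of distortion $\kappa<2$: unless one of the spaces of values splits in a quantitative sense, $X$ and $Y$ are homeomorphic and the isomorphism is a perturbation of a weighted composition map. For values in infinite-dimensional $L_p$-spaces, $1\le p<\infty$, this happens whenever $\kappa<2^{1/p}$, and the bound is best possible. For $p<2$ this improves the known bounds even for compact spaces. The same results hold for bounded uniformly continuous functions on complete metric spaces.
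\end{abstract}

\section{Introduction}

Throughout, $E$ and $F$ are nonzero Banach spaces, both real or both complex, and $X$ and $Y$ are nonempty completely regular Hausdorff spaces. We write $C_b(X,E)$ for the space of bounded continuous functions from $X$ to $E$ with the sup norm. If $X$ is metric, $C_b^u(X,E)$ is its subspace of uniformly continuous functions. The constant function with value $e$ is $\widehat e$. A {\em $\kappa$-isomorphism} is a linear bijection $T$ with $\|f\|\le\|Tf\|\le\kappa\|f\|$ for all $f$. Up to a scalar factor, these are the isomorphisms whose distortion $\|T\|\|T^{-1}\|$ is at most $\kappa$.

Suppose that $X$ and $Y$ are realcompact, and that $E$ and $F$ are infinite-dimensional and have trivial centralizer. Araujo \cite[Theorem 3.6]{A1} (see also \cite{A2}) proved that every surjective linear isometry $T:C_b(X,E)\to C_b(Y,F)$ is a strong Banach-Stone map. This means that $(Tf)(y)=(Jy)(f(h(y)))$, where $h:Y\to X$ is a homeomorphism and $J$ is a strongly continuous family of isometries of $E$ onto $F$. He proved a parallel result for $C_b^u$. The compact case is due to Behrends \cite{B1}.

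For compact and locally compact spaces, isometries can often be replaced by isomorphisms. In the scalar case any distortion less than $2$ gives a homeomorphism (Amir \cite{Am}, Cambern \cite{C1}), the number $2$ is optimal \cite{Co1}, and the isomorphism is a perturbation of a weighted composition map (see \cite{CZ}). Vector-valued versions were obtained in \cite{C2}, \cite{C3}, \cite{B2} and \cite{J}. The best general bound we know of is that of Cidral, Galego and Rinc\'on-Villamizar \cite{CGR}, extended by Rondo\v s and Spurn\'y \cite{RS}: for reflexive $E$ and $F$, it suffices that $\kappa<\min\{\lambda(E),\lambda(F)\}$, where
\[
\lambda(E):=\inf\Big\{\max_{|\alpha|=1}\|u+\alpha v\| : \|u\|=\|v\|=1\Big\}.
\]
For real $\ell_p$ this number is $\min\{2^{1/p},2^{1-1/p}\}$. It is the optimal bound when $p\ge2$ \cite{CGR}, but it decreases to $1$ as $p\to1$. By Dvoretzky's theorem it never exceeds $\sqrt2$ in infinite dimension.

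Our main result, Theorem~\ref{main}, contains both Araujo's theorem and the bound $\lambda$. It says that if $\kappa<2$ and $E$, $F$ are {\em $\kappa$-rigid} (Definition~\ref{rigid}), then every $\kappa$-isomorphism between the function spaces considered by Araujo satisfies
\begin{equation}\label{rep}
\big\|(Tf)(y)-(Jy)(f(h(y)))\big\|\le(\kappa-1)\,\big\|f-\widehat{f(h(y))}\big\|
\end{equation}
for a homeomorphism $h:Y\to X$ and isomorphisms $Jy:E\to F$. A space $E$ is $\kappa$-rigid in each of the following cases.
\begin{itemize}
\item $\kappa=1$ and $E$ has trivial centralizer.
\item $\kappa<\lambda(E)$.
\item $E$ is an infinite-dimensional $L_p$-space, $1\le p<\infty$, and $\kappa<2^{1/p}$. In particular $\ell_1$ and $L_1[0,1]$ admit the same bound $2$ as the scalars.
\item $\kappa\le 11/6$, $E$ contains no copy of $c_0$, and $E$ is not $\kappa$-isomorphic to an $\ell_\infty$-sum of two nonzero spaces.
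\end{itemize}
The third condition is sharp by the example below. The fourth is sharp for each individual space, in the sense of Corollary~\ref{exact}.

The method also applies when $E=F$ is a finite-dimensional Hilbert space. There Cambern's bound $\sqrt2$ \cite{C2} has been slightly improved in the real case (see \cite{GP1}, \cite{GP2}, \cite{G}); the largest value known to us is about $1.433$, in dimension two. Theorem~\ref{hilbert} gives $1+1/\sqrt2\approx1.707$ in every finite dimension.

An isomorphism need not be biseparating, nor preserve the centralizer, so the route of \cite{A1} is not available. We work in the second dual, as in \cite{Co2}, \cite{C3} and \cite{RS}, and use M-structure, as in \cite{B1} and \cite{B2}. The main tool is Lemma~\ref{two}, which adapts the classical square root formula for a pair of projections \cite[I.4.6]{K}. The idea of using infinite dimension to recognize $X$ inside $\beta X$ is Araujo's \cite{A3}.

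\bigskip

\noindent{\bf Example.} Let $E=\ell_p$ or $L_p[0,1]$, so that $E\oplus_pE$ is isometric to $E$. The identity map $E\oplus_\infty E\to E\oplus_pE$ gives a $2^{1/p}$-isomorphism of $C(\{0,1\},E)$ onto $C(\{0\},E)$. This well-known example shows that $2^{1/p}$ cannot be improved. Letting $p\to\infty$, it also shows that there is no $\kappa>1$ for which trivial centralizers suffice.

\begin{definition}
{\em Bounded operators $R_0,\dots,R_n$ on a Banach space $Z$ form a {\em $\kappa$-partition} if $\sum R_j=I$ and $\|\sum R_jz_j\|\le\kappa\max\|z_j\|$ for all $z_0,\dots,z_n\in Z$. A projection $P$ is an {\em M-projection} if $\|z\|=\max\{\|Pz\|,\|z-Pz\|\}$ for all $z$.}
\end{definition}

\begin{definition}
{\em A $\kappa$-isomorphism $T:C_b(X,E)\to C_b(Y,F)$, $\kappa<2$, is an {\em approximate Banach-Stone map} if (\ref{rep}) holds for all $f$ and $y$, where $h$ is a homeomorphism of $Y$ onto $X$, each $Jy$ is an isomorphism of $E$ onto $F$ with
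\[
(2-\kappa)\|e\|\le\|(Jy)e\|\le\kappa\|e\|\qquad(e\in E),
\]
and $J$ is continuous for the strong operator topology. For the spaces $C_b^u$ we also require $h$ and $h^{-1}$ to be uniformly continuous.}
\end{definition}

For $\kappa=1$ these are exactly the (uniform) strong Banach-Stone maps of \cite{A1}.

\section{Representation of isomorphisms of distortion less than two}

From now on $1\le\kappa<2$, $\delta:=\kappa-1$, and $T:\A\to\B$ is a $\kappa$-isomorphism. We treat three situations together.
\begin{itemize}
\item {\bf Situation 1.} $\A=C_b(X,E)$ and $\B=C_b(Y,F)$, with $X$, $Y$ realcompact and $E$, $F$ infinite-dimensional.
\item {\bf Situation 2.} $\A=C_b^u(X,E)$ and $\B=C_b^u(Y,F)$, with $X$, $Y$ complete metric spaces.
\item {\bf Situation 3.} $\A=C(X,E)$ and $\B=C(Y,F)$, with $X$, $Y$ compact.
\end{itemize}
Whatever we prove for $T$ applies also to the $\kappa$-isomorphism $\kappa T^{-1}$. We begin with two lemmas on an arbitrary Banach space $Z$ with an M-projection $P\neq0$.

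\begin{lemma}\label{off}
If $R_0,\dots,R_n$ is a $\kappa$-partition of $Z$ and $z_0,\dots,z_n\in\ker P$, then $\|P\sum R_jz_j\|\le\delta\max\|z_j\|$.
\end{lemma}

\pf We may assume that $\max\|z_j\|=1$ and $b:=P\sum R_jz_j\ne0$. Put $w:=b/\|b\|$. Then $\|w+z_j\|=1$ for every $j$, so
$1+\|b\|=\|w+b\|=\|P\sum R_j(w+z_j)\|\le\kappa$. \epf

\begin{lemma}\label{two}
Let $Q$ be a projection on $Z$ such that $Q,I-Q$ is a $\kappa$-partition. Then there are a projection $\Pi$ on $PZ$ and an operator $\Lambda:PZ\to Z$ with the following properties.
\begin{enumerate}
\item[(i)] $\Pi$ is a norm limit of polynomials in $PQ|_{PZ}$. Replacing $Q$ by $I-Q$ replaces $\Pi$ by $I-\Pi$.
\item[(ii)] $P\Lambda=I$, $Q\Lambda=\Lambda\Pi$, and $\|\Lambda u\|=\|u\|$ for $u\in\ran\Pi\cup\ker\Pi$.
\item[(iii)] $\|u+v\|\le\kappa\max\{\|u\|,\|v\|\}$ for $u\in\ran\Pi$ and $v\in\ker\Pi$.
\item[(iv)] If $\kappa\le11/6$, then $\Pi,I-\Pi$ is a $\kappa$-partition of $PZ$.
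\item[(v)] If $\Pi\ne0$, then $\|PQP\|\ge\frac12(1+\sqrt{1-\delta^2})$.
\end{enumerate}
\end{lemma}

\pf Write $2Q-I=\Delta+O$, where $\Delta$ is diagonal and $O$ is off-diagonal with respect to $Z=PZ\oplus_\infty\ker P$. Lemma~\ref{off}, applied to $P$ and to $I-P$ with $z_1=-z_0$, gives $\|O\|\le\delta<1$. Since $(2Q-I)^2=I$, we have $\Delta^2=I-O^2$ and $\Delta O=-O\Delta$.

Let $1-\sqrt{1-r}=\sum_{n\ge1}c_nr^n$, where $c_n>0$, and define
\[
H:=I-\sum_{n\ge1}c_nO^{2n},\qquad t:=\sum_{n\ge1}c_nO^{2n-1}.
\]
Then $H^2=I-O^2$, so $H$ is invertible, and $H$ commutes with $P$, $\Delta$ and $O$. The operator $t$ is off-diagonal, and
\[
\Delta t=-t\Delta,\quad Ot=I-H,\quad t(I+H)=O,\quad \|t\|\le\tau:=\frac{\delta}{1+\sqrt{1-\delta^2}}<1.
\]
The operator $s:=\Delta H^{-1}$ is diagonal, with $s^2=I$, $\Delta s=H$ and $Hs=\Delta$. Hence
\begin{equation}\label{inter}
(\Delta+O)(I+ts)=\Delta+O-tH+(I-H)s=s+t=(I+ts)s.
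\end{equation}
Let $\Pi$ and $\Lambda$ be the restrictions to $PZ$ of $\frac12(I+s)$ and $I+ts$.

On $PZ$ we have $\Delta=2PQ-I$, and $H^{-1}$ is a convergent power series in $I-\Delta^2$. Also, replacing $Q$ by $I-Q$ changes the sign of $s$. This gives (i). Since $ts$ is off-diagonal, $P\Lambda=I$ and $\|\Lambda u\|=\max\{\|u\|,\|tsu\|\}$, which equals $\|u\|$ when $su=\pm u$. Together with (\ref{inter}), this gives (ii). It follows that
\begin{equation}\label{mix}
\Pi u+(I-\Pi)v=P\big(Q\Lambda u+(I-Q)\Lambda v\big)\qquad(u,v\in PZ),
\end{equation}
which implies (iii).

Let $m\ge1$ be the least number for which $\Pi,I-\Pi$ is an $m$-partition. Then $\|s|_{PZ}\|\le m$, so (\ref{mix}) yields $m\le\kappa\|\Lambda\|\le\max\{\kappa,\kappa\tau m\}$. If $\kappa\le11/6$, then $\kappa\tau\le55/(36+6\sqrt{11})<1$, and so $m\le\kappa$. This is (iv). Finally, $PQ=\frac12(I+H)$ on $\ran\Pi$ and $\|I-H\|\le1-\sqrt{1-\delta^2}$, which gives (v). \epf

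Let $K:=\beta X$ in Situations 1 and 3. In Situation 2, let $K$ be the Samuel compactification of $X$, for which $C(K)=C_b^u(X)$. Define $L$ from $Y$ in the same way. Then $\A$ is a $C(K)$-module, and for $f\in\A$ the function $\|f(\cdot)\|$ extends to a function $|f|\in C(K)$. For $\xi\in\A^*$, let $\mu_{\xi,f}$ be the Radon measure on $K$ representing $\phi\mapsto\xi(\phi f)$. For open $U\subset K$ put $N_U:=\{f\in\A:|f|=0\mbox{ off }U\}$. We also write $\iota e:=\widehat e$ and, for $x\in X$, $\pi_xf:=f(x)$.

The next lemma is standard. We include a proof because $\A$ is in general larger than $C(K,E)$.

\begin{lemma}\label{proj}
For each Borel set $B\subset K$ there is a weak$^*$ continuous M-projection $P_B$ on $\A^{**}$ with $\langle P_Bf,\xi\rangle=\mu_{\xi,f}(B)$ for $f\in\A$, $\xi\in\A^*$. Writing $\xi P_B:=\xi\circ P_B\in\A^*$ and $P_x:=P_{\{x\}}$, we have:
\begin{enumerate}
\item[(i)] $P_BP_C=P_{B\cap C}$, and the projections given by a finite Borel partition of $K$ form a $1$-partition.
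\item[(ii)] $B\mapsto\|\xi P_B\|$ is a Radon measure for each $\xi\in\A^*$.
\item[(iii)] $\xi=\xi P_x$ if and only if $\xi$ is continuous for the seminorm $f\mapsto|f|(x)$. Also $\|P_xf\|=|f|(x)$ for $f\in\A$.
\item[(iv)] If $x\in X$, then $\pi_x^{**}=\pi_x^{**}P_x$ maps $\ran P_x$ isometrically onto $E^{**}$, with inverse $P_x\iota^{**}$.
\item[(v)] If $U$ is open, then $\ran P_U=N_U^{\perp\perp}$.
\end{enumerate}
\end{lemma}

\pf Fix $\xi$, and put $\nu(\phi):=\sup\{|\xi(f)|:|f|\le\phi\}$ for $0\le\phi\in C(K)$. Clearly $\nu$ is positively homogeneous and superadditive. It is also subadditive: if $|f|\le\phi_1+\phi_2$, then $f_j:=\phi_jf/(\phi_1+\phi_2+\epsilon)$ satisfy $|f_j|\le\phi_j$ and $\|f-f_1-f_2\|\le\epsilon$. So $\nu$ is a Radon measure of mass $\|\xi\|$, and $|\mu_{\xi,f}|\le|f|\nu$.

The functional $\xi_B(f):=\mu_{\xi,f}(B)$ therefore has norm at most $\nu(B)$, and equality holds because $\xi=\xi_B+\xi_{K\setminus B}$. Moreover $\mu_{\xi_B,f}$ is the restriction of $\mu_{\xi,f}$ to $B$. Defining $P_B$ as the adjoint of $\xi\mapsto\xi_B$, we obtain M-projections satisfying (i) and (ii).

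If $\xi=\xi P_x$, then $\nu$ is concentrated at $x$, so $|\xi(f)|\le\|\xi\|\,|f|(x)$. Conversely, if $\xi$ is continuous for this seminorm, then $\xi(\phi f)=\phi(x)\xi(f)$, so $\xi=\xi P_x$. The Hahn-Banach theorem now gives $\|P_xf\|=|f|(x)$. For $x\in X$ it follows that $\pi_x^*$ is an isometry of $E^*$ onto $\{\xi:\xi=\xi P_x\}$, and (iv) is obtained by duality.

If $f\in N_U$, each $\mu_{\xi,f}$ is concentrated on $U$, so $P_Uf=f$. If $\xi\in N_U^\perp$, each $\mu_{\xi,f}$, $f\in\A$, vanishes on $U$, so $\xi P_U=0$. This proves (v). \epf

We use the same notation for $\B$ and $L$, and put $E_x:=P_x\A^{**}$ and $F_y:=P_y\B^{**}$. These spaces are nonzero, as the constant functions show. We write $T$ also for $T^{**}$, and define
\[
Q_B:=TP_BT^{-1}\qquad(B\subset K\mbox{ Borel}).
\]
The projections $Q_B$ given by a finite Borel partition of $K$ form a $\kappa$-partition of $\B^{**}$. When $y\in L$ is fixed, $\Pi_B$ and $\Lambda_B$ denote the operators that Lemma~\ref{two} associates with $P_y$ and $Q_B$.

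\begin{definition}
{\em A Borel set $B\subset K$ is {\em large} at $y\in L$ if there is $z\in\ran Q_B$ with $\|P_yz\|=\|z\|=1$. Otherwise it is {\em small} at $y$. We denote by $\Gamma(y)$ the closed set of points of $K$ all of whose open neighborhoods are large at $y$. For $x\in K$, the set $\Gamma'(x)\subset L$ is defined in the same way from $\kappa T^{-1}$.}
\end{definition}

Clearly Borel subsets of small sets are small, and $K$ is large.

\begin{lemma}\label{small}
Fix $y\in L$. For a Borel set $B\subset K$ the following are equivalent: {\rm (a)} $B$ is small; {\rm (b)} $\Pi_B=0$; {\rm (c)} $\|P_yQ_B\|\le\delta$. Finite unions of small sets are small, and so is $K\setminus\Gamma(y)$. In particular $\Gamma(y)\neq\emptyset$, and an open set is large if and only if it meets $\Gamma(y)$.
\end{lemma}

\pf Clearly (c) implies (a). If $u\in\ran\Pi_B$ has norm one, then $z=\Lambda_Bu$ shows that $B$ is large. So (a) implies (b).

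Now let $B$ be the disjoint union of $B_1,\dots,B_n$, where $\Pi_{B_j}=0$, and let $B_0:=K\setminus B$. Given $z\in\B^{**}$ with $\|z\|\le1$, put
\[
u:=P_yz,\qquad z_0:=u-z,\qquad z_j:=u-\Lambda_{B_j}u=-(I-P_y)\Lambda_{B_j}u\quad(j\ge1).
\]
All the $z_j$ lie in the unit ball of $\ker P_y$. We have $Q_{B_j}z_j=Q_{B_j}u$ for $j\ge1$, and $P_yQ_{B_0}z_0=-P_yQ_Bz_0=P_yQ_B(z-u)$. Hence
\[
P_yQ_Bz=P_y\sum_{j=0}^nQ_{B_j}z_j,
\]
and Lemma~\ref{off} gives $\|P_yQ_B\|\le\delta$. This shows both that (b) implies (c) and that finite unions of small sets are small.

It follows that every compact subset $C$ of $U:=K\setminus\Gamma(y)$ is small. Given $\eta\in\B^*$, Lemma~\ref{proj}(ii), applied to $\xi=\eta P_yT$, shows that $\eta P_yQ_U$ is a norm limit of functionals $\eta P_yQ_C$ with such $C$. Thus $\|\eta P_yQ_U\|\le\delta\|\eta\|$, and $U$ is small. \epf

\begin{lemma}\label{open}
Let $U\subset K$ be open. If $U$ is large at $y$ and $r<1$, then there is $f\in N_U$ with $\|Tf\|\le1$ and $|Tf|(y)>r$. Consequently $\{y\in L:\Gamma(y)\cap U\ne\emptyset\}$ is open.
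\end{lemma}

\pf Take $z\in\ran Q_U=(TN_U)^{\perp\perp}$ with $\|P_yz\|=\|z\|=1$. By Goldstine's theorem, $z$ lies in the weak$^*$ closure of the unit ball of $TN_U$. Since $\|P_y\,\cdot\,\|$ is weak$^*$ lower semicontinuous, we obtain $f$. Now take $r=\delta$. As $Q_UTf=Tf$, we have $\|P_{y'}Q_U\|>\delta$ for every $y'$ in the open set where $|Tf|>\delta$. So $U$ is large at these points. \epf

\begin{lemma}\label{point}
Let $x\in K$ and $y\in L$.
\begin{enumerate}
\item[(i)] If $z\in\ran Q_{\{x\}}$, $v=P_yz$ and $\|v\|=\|z\|>0$, then $\|P_xT^{-1}v\|=\|T^{-1}v\|$, and $y\in\Gamma'(x)$.
\item[(ii)] If each $v\in F_y$ equals $P_yTu$ for some $u\in E_x$ with $\|u\|\le\|v\|$, then $\|P_yT(I-P_x)\|\le\delta$, and $\Gamma(y)=\{x\}$.
\item[(iii)] If $\Gamma(y)=\{x\}$, then every nonzero $v\in F_y$ is as in (i), and the hypothesis of (ii) holds.
\end{enumerate}
\end{lemma}

\pf (i) We have $(I-P_x)T^{-1}z=0$ and $\|2v-z\|=\|z\|$. Since $\kappa<2$,
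\[
\|(I-P_x)T^{-1}v\|=\tfrac12\|(I-P_x)T^{-1}(2v-z)\|\le\tfrac12\|v\|<\|T^{-1}v\|.
\]
So $\|P_xT^{-1}v\|=\|T^{-1}v\|$. As $T^{-1}v\in\ran(T^{-1}P_yT)$, the set $\{y\}$ is large at $x$ for $\kappa T^{-1}$.

(ii) Let $w\in\ker P_x$, $\|w\|\le1$, and suppose that $b:=P_yTw\neq0$. Choose $u\in E_x$ with $\|u\|\le1$ and $P_yTu=b/\|b\|$. Then $1+\|b\|=\|P_yT(u+w)\|\le\kappa$. This proves the inequality. Since $\|T^{-1}\|\le1$, the open set $K\setminus\{x\}$ is small.

(iii) By Lemma~\ref{small}, $\Pi_{K\setminus\{x\}}=0$, so $\Pi_{\{x\}}=I$. Take $z:=\Lambda_{\{x\}}v$ and $u:=T^{-1}z$. \epf

\begin{proposition}\label{one}
Suppose that $\Gamma(y)$ is a singleton for each $y\in Y$. Then there is a continuous map $h:L\to K$ with $\Gamma(y)=\{h(y)\}$ for all $y\in L$. Moreover $|Tf|(y)\le\delta\|f\|$ whenever $|f|(h(y))=0$.
\end{proposition}

\pf Given two disjoint open subsets of $K$, the set of $y\in L$ for which $\Gamma(y)$ meets both is open by Lemma~\ref{open}. It misses the dense set $Y$, so it is empty. Thus $h$ is well defined, and it is continuous by the same lemma. The inequality follows from Lemma~\ref{point}. \epf

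\begin{theorem}\label{repr}
Suppose that $\Gamma(y)$ and $\Gamma'(x)$ are singletons for all $y\in Y$ and $x\in X$. Then $T$ is an approximate Banach-Stone map.
\end{theorem}

\pf Proposition~\ref{one}, applied to $T$ and to $\kappa T^{-1}$, gives continuous maps $h:L\to K$ and $K\to L$. They are inverse to each other by Lemma~\ref{point}(i) and (iii).

Let $y\in L$ and $x=h(y)$. By Lemma~\ref{point}, the operator $T_y:=P_yT|_{E_x}$ maps $E_x$ onto $F_y$. By the same lemma for $\kappa T^{-1}$, we have $\|T_yu\|=\|Tu\|$ for $u\in E_x$. So $T_y$ is a $\kappa$-isomorphism, and
\begin{equation}\label{diag}
\|P_yT-T_yP_x\|\le\delta.
\end{equation}
In particular
\begin{equation}\label{low}
|T\widehat e\,|(y)\ge(1-\delta)\|e\|\qquad(e\in E,\ y\in L).
\end{equation}

We claim that, if $x=h(y)$ belongs to $X$, then
\begin{equation}\label{dense}
\inf_{e\in E}|g-T\widehat e\,|(y)=0\qquad(g\in\B).
\end{equation}
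Indeed, $T_yP_x\iota^{**}:E^{**}\to F_y$ then has an inverse of norm at most $1$, by Lemma~\ref{proj}(iv). By (\ref{diag}), $P_yT\iota^{**}$ also maps $E^{**}$ onto $F_y$. So a functional $\eta=\eta P_y\in\B^*$ which vanishes on $T\iota E$ must be zero. Now (\ref{dense}) follows from Lemma~\ref{proj}(iii) and the Hahn-Banach theorem.

Next we show that $h(Y)=X$. In Situation 3 there is nothing to prove.

In Situation 1, suppose that $h(y)\in X$ and $y\notin Y$. Since $Y$ is realcompact, there is a continuous $\rho:Y\to[0,\infty)$ which tends to $\infty$ at $y$ (see \cite[Chapter 8]{GJ}). Let $Y_n:=\rho^{-1}[2n,2n+1]$, $n\ge0$. Replacing $\rho$ by $\rho+1$ if necessary, we may assume that $y$ is in the closure of $\bigcup_nY_n$. Then each neighborhood of $y$ meets infinitely many $Y_n$. Choose a bounded sequence $(e_n)$ in $E$ with $\|e_n-e_m\|\ge1$ for $n\ne m$, and a continuous $\theta:\mathbb R\to[0,1]$ which equals $1$ on $[0,1]$ and vanishes off $(-\frac12,\frac32)$. The sum
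\[
g:=\sum_n\theta(\rho-2n)\,T\widehat{e_n}
\]
is locally finite on $Y$ and its terms have disjoint cozero sets, so $g\in\B$. By (\ref{dense}), there is $e\in E$ with $|g-T\widehat e\,|<(1-\delta)/2$ on a neighborhood of $y$. Since $g=T\widehat{e_n}$ on $Y_n$, (\ref{low}) gives $\|e_n-e\|<1/2$ for infinitely many $n$, which is impossible. Thus $h^{-1}(X)\subset Y$, and by symmetry $h(Y)\subset X$.

In Situation 2 we use a classical argument (see \cite{GaJ}). Each point of $X$ has a countable neighborhood base in $K$, because $X$ is metric and dense in $K$. Conversely, a point of $K$ with a countable base is the limit of a sequence in $X$. This sequence has no uniformly separated subsequence, since a function in $C_b^u(X)$ would separate the even terms of such a subsequence from the odd ones. So it has a Cauchy subsequence, and the point lies in $X$. The same holds for $Y$, and hence $h(Y)=X$. Also $\phi\circ h\in C_b^u(Y)$ for every $\phi\in C_b^u(X)$. By Efremovi\v c's theorem, a map between metric spaces with this property is uniformly continuous. The same applies to $h^{-1}$.

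Finally, define $(Jy)e:=(T\widehat e\,)(y)$ for $y\in Y$. This map is strongly continuous and $\|Jy\|\le\kappa$. By (\ref{low}) and (\ref{dense}), $Jy$ is bounded below by $2-\kappa$ and has dense range, so it is onto. Applying Proposition~\ref{one} to $f-\widehat{f(h(y))}$ gives (\ref{rep}). \epf

More can be said in the absence of $c_0$. We use Pe{\l}czy\'nski's theorem that every bounded operator from $C(K)$ to a Banach space with no copy of $c_0$ is weakly compact \cite[VI.2]{DU}.

\begin{lemma}\label{pel}
Suppose that $F$ contains no copy of $c_0$. If $S:\A\to F$ is bounded and $B\subset K$ is Borel, then $S^{**}P_B$ is the second adjoint of an operator from $\A$ to $F$. The same holds for $\B$ and $L$ in place of $\A$ and $K$.
\end{lemma}

\pf For $f\in\A$, the operator $S_f:C(K)\to F$, $\phi\mapsto S(\phi f)$, is weakly compact. So $S^{**}P_Bf=S_f^{**}\chi_B$ belongs to $F$. Being weak$^*$ continuous, $S^{**}P_B$ is the second adjoint of its restriction to $\A$. \epf

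\begin{corollary}\label{fibre}
In Theorem~\ref{repr}, suppose also that $F$ contains no copy of $c_0$. Then for each $y\in Y$ there is a $\kappa$-isomorphism $J_0y:E\to F$ such that
\[
\|(Tf)(y)-(J_0y)(f(h(y)))\|\le(\kappa-1)\|f\|\qquad(f\in\A).
\]
\end{corollary}

\pf Let $x=h(y)$. The $\kappa$-isomorphism $\pi_y^{**}T_yP_x\iota^{**}=(\pi_yT)^{**}P_x\iota^{**}$ of $E^{**}$ onto $F^{**}$ is, by Lemma~\ref{pel}, the second adjoint of an operator $J_0y$. So $J_0y$ is a $\kappa$-isomorphism too. Since $P_xf=P_x\widehat{f(x)}$, the inequality follows from (\ref{diag}). \epf

\section{An application to Banach-Stone theorems with sharp bounds}

We keep the three situations and the notation of Section 2. It remains to find conditions on $E$ and $F$ under which Theorem~\ref{repr} applies.

\begin{definition}
{\em A {\em $\kappa$-splitting} of $E$ is a bounded projection $\Pi\neq0,I$ such that $\|u+v\|\le\kappa\max\{\|u\|,\|v\|\}$ for all $u\in\ran\Pi$ and $v\in\ker\Pi$. We call $E$ {\em $\kappa$-indecomposable} if it has no $\kappa$-splitting, or if $\kappa\le11/6$ and $E$ is not $\kappa$-isomorphic to an $\ell_\infty$-sum of two nonzero spaces.}
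\end{definition}

\begin{definition}\label{rigid}
{\em The space $E$ is {\em $\kappa$-rigid} if it satisfies at least one of the following conditions.
\begin{itemize}
\item[(R1)] $E$ is $\kappa$-indecomposable and contains no copy of $c_0$.
\item[(R2)] $E^{**}$ is $\kappa$-indecomposable.
\item[(R3)] For every $\kappa$-partition $R_0,R_1$ of $E$, there is $j\in\{0,1\}$ such that $\inf_{\|e\|=1}\|R_je\|>\kappa-1$.
\end{itemize}}
\end{definition}

\begin{proposition}\label{single}
If $F$ is $\kappa$-rigid, then $\Gamma(y)$ is a singleton for each $y\in Y$.
\end{proposition}

\pf Otherwise, for some $y\in Y$, there are open sets $U_0,U_1\subset K$ with disjoint closures, both large at $y$. We show that all three conditions fail for $F$.

By Lemma~\ref{small}, both $\Pi:=\Pi_{U_0}$ and $I-\Pi=\Pi_{K\setminus U_0}$ are nonzero. Identify $F_y$ with $F^{**}$ by Lemma~\ref{proj}(iv). By Lemma~\ref{two}, $\Pi$ is a $\kappa$-splitting of $G:=F^{**}$. If $\kappa\le11/6$, then $\Pi,I-\Pi$ is also a $\kappa$-partition. In that case the natural contractive bijection
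\[
G\to(G/\ker\Pi)\oplus_\infty(G/\ran\Pi)
\]
has an inverse of norm at most $\kappa$. So (R2) fails.

Suppose that $F$ contains no copy of $c_0$. Under our identification, $P_yQ_{U_0}|_{F_y}$ becomes $(\pi_yT)^{**}P_{U_0}T^{-1}P_y\iota^{**}$. By two applications of Lemma~\ref{pel}, this is the second adjoint of an operator on $F$. By Lemma~\ref{two}(i), so is $\Pi$. Hence $\Pi$ restricts to a projection on $F$ different from $0$ and $I$, and the preceding paragraph applies with $G=F$. So (R1) fails.

Finally, choose $\phi_0,\phi_1\ge0$ in $C(K)$ with $\phi_0+\phi_1=1$ and $\phi_j=0$ on $U_j$. The operators $C_jg:=T(\phi_jT^{-1}g)$ form a $\kappa$-partition of $\B$. Hence their second adjoints form a $\kappa$-partition of $\B^{**}$, and the operators $R_j:=\pi_yC_j\iota$ form one of $F$. Fix $j$ and $r<1$. Lemma~\ref{open} gives $g\in\B$ with $\|g\|\le1$ and $C_jg=0$ such that $e:=g(y)$ has norm greater than $r$. Then $z:=\widehat e-g$ vanishes at $y$, $\|z\|\le2$, and
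\[
R_je=\pi_yC_jz=\tfrac12\pi_y(C_jz-C_{1-j}z).
\]
By Lemma~\ref{off}, $\|R_je\|\le\delta$. Since $j$ and $r$ were arbitrary, (R3) fails. \epf

\begin{theorem}\label{main}
Let $1\le\kappa<2$, and let $E$ and $F$ be $\kappa$-rigid. In each of Situations 1, 2 and 3, every $\kappa$-isomorphism $T:\A\to\B$ is an approximate Banach-Stone map. In particular $X$ and $Y$ are homeomorphic, and uniformly homeomorphic in Situation 2.
\end{theorem}

\pf Apply Proposition~\ref{single} to $T$ and to $\kappa T^{-1}$, and then Theorem~\ref{repr}. \epf

We now check the cases listed in the Introduction; the fourth is immediate from (R1). The centralizer of $E$ (see \cite{B1}) contains, by definition, every operator $R$ such that each extreme point of the dual ball is an eigenvector of $R^*$ with real eigenvalue. It is {\em trivial} if it consists of the multiples of $I$.

\begin{proposition}\label{cases}
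The space $E$ is $\kappa$-rigid in each of the following cases.
\begin{enumerate}
\item[(a)] $\kappa=1$ and $E$ has trivial centralizer.
\item[(b)] $\kappa<\lambda(E)$.
\item[(c)] $E=L_p(\mu)$ is infinite-dimensional, $1\le p<\infty$, and $\kappa<2^{1/p}$.
\end{enumerate}
\end{proposition}

\pf (a) If $R_0,R_1$ is a $1$-partition, then $\|R_0^*\xi\|+\|R_1^*\xi\|=\|\xi\|$ for $\xi\in E^*$. When $\xi$ is an extreme point of the ball, this forces $R_j^*\xi=\|R_j^*\xi\|\xi$. So $R_0$ and $R_1$ are multiples of $I$, not both zero, and (R3) holds.

(b) Clearly $E$ has no $\kappa$-splitting. By James' distortion theorem, a space containing $c_0$ contains almost isometric copies of it, and so has $\lambda=1$. Thus (R1) holds.

(c) The space $E$ contains no copy of $c_0$, so it suffices to exclude a $\kappa$-splitting $\Pi$. Suppose there is one. Put $E_0:=\ker\Pi$ and $E_1:=\ran\Pi$, and fix unit vectors $w_j\in E_j$. If $p\ge2$, the inequality $|a+b|^p+|a-b|^p\ge2(|a|^p+|b|^p)$, applied to $w_0$ and $w_1$, gives $\kappa^p\ge2$, a contradiction.

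Let $p<2$. Put $w:=|w_0|+|w_1|$ and consider the finite measure $d\nu:=w^pd\mu$. By convexity, $|a+b|^p+|a-b|^p\ge2\max\{|a|,|b|\}^p$. So every unit vector $u\in E_j$ satisfies
\[
\kappa^p\ge\int\max\{|u|,|w_{1-j}|\}^p\,d\mu\ge2-\int\min\{1,|u|/w\}^p\,d\nu.
\]
Since $\kappa^p<2$, H\"older's inequality gives $c>0$ such that $\int\min\{1,|u|^2/w^2\}\,d\nu\ge4c$ for all unit vectors $u\in E_0\cup E_1$. For $g\in E$ put
\[
\sigma(g):=\big(|\Pi g|^2+|g-\Pi g|^2\big)/w^2.
\]
If $\|g\|=1$, then $\Pi g$ or $g-\Pi g$ has norm at least $1/2$, and therefore
\begin{equation}\label{cc}
\int\min\{1,\sigma(g)\}\,d\nu\ge c.
\end{equation}

Take disjointly supported unit vectors $g_1,g_2,\dots$ in $E$, and set
\[
a_{n,k}:=2^k\int\min\{1,2^{-2k/p}\sigma(g_n)\}\,d\nu.
\]
Given a set $A$ of $2^k$ indices, apply (\ref{cc}) to $g=2^{-k/p}\sum_{n\in A}\pm g_n$ and average over the signs. The average of $\sigma(g)$ is $2^{-2k/p}\sum_{n\in A}\sigma(g_n)$, and $r\mapsto\min\{1,r\}$ is concave and subadditive on $[0,\infty)$. We obtain $2^{-k}\sum_{n\in A}a_{n,k}\ge c$. So for each $k$ we have $a_{n,k}\ge c$ for all but finitely many $n$, and hence $\sum_ka_{n,k}\to\infty$ as $n\to\infty$.

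On the other hand, since $p<2$, splitting the sum at $2^k=r^{p/2}$ shows that $\sum_{k\ge0}2^k\min\{1,2^{-2k/p}r\}\le C_p\,r^{p/2}$ for all $r\ge0$. Thus
\[
\sum_ka_{n,k}\le C_p\int\sigma(g_n)^{p/2}\,d\nu\le C_p\big(\|\Pi\|^p+\|I-\Pi\|^p\big)
\]
for every $n$, a contradiction. \epf

\begin{corollary}\label{lp}
Let $E$ and $F$ be infinite-dimensional $L_p$-spaces, $1\le p<\infty$, and let $1\le\kappa<2^{1/p}$. For realcompact $X$ and $Y$, the spaces $C_b(X,E)$ and $C_b(Y,F)$ are $\kappa$-isomorphic if and only if $X$ is homeomorphic to $Y$ and $E$ is $\kappa$-isomorphic to $F$. The same holds for $C_b^u$ on complete metric spaces, with uniform homeomorphisms. For every $p$, the statement fails at $\kappa=2^{1/p}$.
\end{corollary}

\pf Sufficiency is obvious. Necessity follows from Propositions~\ref{cases} and \ref{single}, Theorem~\ref{repr} and Corollary~\ref{fibre}. The last assertion is the Example. \epf

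For spaces without $c_0$ and $\kappa\le11/6$, our hypothesis is exactly what is needed to produce the map $h$.

\begin{corollary}\label{exact}
Suppose that $F$ contains no copy of $c_0$ and that $1\le\kappa\le11/6$. The following are equivalent.
\begin{enumerate}
\item[(i)] $F$ is not $\kappa$-isomorphic to an $\ell_\infty$-sum of two nonzero spaces.
\item[(ii)] For all compact $X$, $Y$, every $E$, and every $\kappa$-isomorphism $T:C(X,E)\to C(Y,F)$, there is a continuous $h:Y\to X$ such that $\|(Tf)(y)\|\le(\kappa-1)\|f\|$ whenever $f(h(y))=0$.
\end{enumerate}
\end{corollary}

\pf Propositions~\ref{single} and \ref{one} show that (i) implies (ii). If (i) fails, take a $\kappa$-isomorphism $S$ of $E:=E_0\oplus_\infty E_1$ onto $F$, with $E_0,E_1\neq0$. Let $X=Y=\{0,1\}$ and
\[
T\big((a_0,a_1),(b_0,b_1)\big):=\big(S(a_0,b_1),S(b_0,a_1)\big).
\]
This is a $\kappa$-isomorphism. For each $x\in X$ there is $f\ne0$ with $f(x)=0$ and $\|(Tf)(0)\|\ge\|f\|$, so (ii) fails. \epf

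A Hilbert space of dimension at least two has a $\sqrt2$-splitting. In finite dimension we can nevertheless go past $\sqrt2$.

\begin{theorem}\label{hilbert}
Let $E=F$ be a finite-dimensional Hilbert space, and let $\kappa<1+1/\sqrt2$. In Situations 2 and 3, every $\kappa$-isomorphism $T:\A\to\B$ is an approximate Banach-Stone map.
\end{theorem}

\pf Here $\A=C(K,E)$ and $\B=C(L,E)$, so all the spaces $E_x$ and $F_y$ are isometric to $E$. If disjoint sets $B_1,\dots,B_m$ are large at $y$, as witnessed by $z_1,\dots,z_m$, then $\|\sum\pm P_yz_j\|\le\kappa$ for all signs, so $m\le\kappa^2$. Thus $\Gamma(y)$ is finite. By Lemma~\ref{small}, $\{x\}$ is then large at $y$ for every $x\in\Gamma(y)$. By Lemma~\ref{point}(i) and symmetry, $x\in\Gamma(y)$ if and only if $y\in\Gamma'(x)$. Call $x$ and $y$ {\em adjacent} in this case.

If $\Gamma'(x)=\{y\}$, then $\|P_yTu\|=\|Tu\|\ge\|u\|$ on $E_x$, by Lemma~\ref{point} for $\kappa T^{-1}$. Since $\dim E_x=\dim F_y<\infty$, Lemma~\ref{point}(ii) gives $\Gamma(y)=\{x\}$. The converse holds by symmetry. So if a point is adjacent to at least two points, each of these has the same property. Therefore, if the hypothesis of Theorem~\ref{repr} fails, there is an infinite sequence $x_0,y_0,x_1,y_1,\dots$ in which consecutive terms are adjacent, $x_j\neq x_{j+1}$ and $y_j\ne y_{j+1}$.

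Put $a(x,y):=\|P_yTP_x\|$ and $b(x,y):=\|P_xT^{-1}P_y\|$. For $x\neq x'$ and $y\ne y'$, the parallelogram law gives
\[
a(x,y)^2+a(x',y)^2\le\kappa^2,\qquad b(x,y)^2+b(x,y')^2\le1.
\]
If $x$ and $y$ are adjacent, Lemmas~\ref{small} and \ref{two}(v) give
\[
a(x,y)\,b(x,y)\ge\|P_yQ_{\{x\}}P_y\|\ge\tfrac12\big(1+\sqrt{1-\delta^2}\big).
\]
Summing over the $2m$ pairs $(x_j,y_j)$ and $(x_{j+1},y_j)$, $0\le j<m$, we get $\sum a^2\le m\kappa^2$ and $\sum b^2\le m+1$. By the Cauchy-Schwarz inequality,
\[
m\big(1+\sqrt{1-\delta^2}\big)\le(1+\delta)\sqrt{m(m+1)}.
\]
Letting $m\to\infty$ gives $\delta\ge1/\sqrt2$, contrary to the hypothesis. \epf

\noindent{\bf Remarks.}

1. If $X$ and $Y$ are locally compact, a $\kappa$-isomorphism of $C_0(X,E)$ onto $C_0(Y,F)$, with $E$, $F$, $\kappa$ as in Theorem~\ref{main} or \ref{hilbert}, also forces $X$ and $Y$ to be homeomorphic. Take $K=\beta X$ and $L=\beta Y$. Now $P_x\neq0$ exactly when $x\in X$, and at such a point we replace $\iota$ by $e\mapsto\phi\widehat e$, where $\phi\in C_0(X)$ and $0\le\phi\le1=\phi(x)$; likewise for $Y$. The proofs above show that $\Gamma(y)$ and $\Gamma'(x)$ are singletons for $y\in Y$ and $x\in X$. These singletons are large, so they lie in $X$ and $Y$. By Lemmas~\ref{open} and \ref{point}, they define mutually inverse continuous maps.

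2. Condition (R3) also gives results with $\kappa>1$, whether or not $E$ contains $c_0$. Suppose that an ultrapower $E_{\mathcal U}$, with $\mathcal U$ free on $\mathbb N$, has trivial centralizer. Then $E$ satisfies (R3) for some $\kappa>1$. Otherwise, the ultraproduct of counterexamples with $\kappa_n\to1$ would be a $1$-partition of $E_{\mathcal U}$ by two noninjective operators, contradicting the proof of Proposition~\ref{cases}(a).

3. We do not have an exact characterization like Corollary~\ref{exact} for spaces containing $c_0$, or for $11/6<\kappa<2$. Nor do we know whether the bound in Theorem~\ref{hilbert} can be raised to $2$.

\end{document}
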